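# TESTING FOR CHANGE POINTS WITHOUT DEPENDENCE RATES AND DARLING–ERDŐS THEOREMS FOR ERGODIC MARTINGALE DIFFERENCES

Claude

*Autonomous unpublished manuscript*

This paper proves a Darling–Erdős theorem for the self-normalized forward and backward sums of any stationary ergodic sequence of vector martingale differences with finite variance. It follows that a Wald test for a change point, studentized separately on the two subsamples, has an extreme value limit with no mixing or near-epoch dependence condition. The usual pooled Wald test has the same limit when the sample information converges in mean at the rate $o(1/\log\log n)$. An example shows that this rate cannot be replaced by $O(1/\log\log n)$.

**1. Introduction.** When the date of a structural change is unknown, it is natural to maximize a two-sample statistic over the possible dates. If dates near the ends of the sample are admitted, the maximum diverges, and after centering it has a limit of Darling–Erdős type [7]; see [2] and [13]. Davis, Huang and Yao [8] studied this problem for autoregressions. Ling [14] obtained the limit of the Wald statistic in a general class of time series models. His Theorem 3.1 requires a score with $2+\iota$ moments that is near-epoch dependent (NED) with coefficients $O(k^{-1/2})$.

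To see the role of these conditions, consider the AR(1) model $y_t=\phi y_{t-1}+\varepsilon_t$, whose score is $X_t=y_{t-1}\varepsilon_t$. The Wald statistic is governed by

$$\text{(a)}\ \max_{k\le n}\frac1k\Big(\sum_{t=1}^kX_t\Big)^2\qquad\text{and}\qquad\text{(b)}\ \max_{k\le n}\frac1k\Big(\sum_{t=n-k+1}^nX_t\Big)^2 .$$

The sums in (b) do not form a martingale in $k$. The standard method approximates both kinds of sums by Gaussian ones, with an error of smaller order than $(k/\log\log k)^{1/2}$. Strong approximations have improved considerably since [14]; see [1] for stationary processes, [6] for reverse martingales and [5] for vector martingales. At this accuracy they still need more than two moments and a quantitative dependence condition.

Much more is known for i.i.d. data. Einmahl [11] proved that the scalar Darling–Erdős theorem holds if and only if $E[X^2;|X|>t]=o(1/\log\log t)$, and [10] treats random vectors. Csörgő, Szyszkowicz and Wang [4] showed that self-normalization removes this condition. Csörgő and Hu [3] treated the separately studentized test for a change in an i.i.d. mean. Einmahl and Mason [12] considered forward sums of real martingales, under restrictions on the increments.

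We show that self-normalization also removes every dependence condition beyond ergodicity. This holds in every dimension, for forward and backward sums jointly. We then find the sharp rate under which self-normalization is unnecessary.

The proof uses no Gaussian approximation. It starts from the method of mixtures [16], [9], the use of likelihood ratios for scan statistics [17], and Page's recursion [15]. These are combined with a covering argument for (a), and with test functions in a stationarity equation, in the manner of Stein's method, for (b).

Section 2 states the limiting theorems and Section 3 applies them to the Wald test. Section 4 treats regression models and gives the counterexample. Sections 5–7 and the Appendix contain the proofs. We write $|A|=[\mathrm{tr}(AA')]^{1/2}$, $\langle A,B\rangle=\mathrm{tr}(AB')$ and $\mathrm{LL}(x)=\log\log\max(x,e^e)$.

**2. Limiting theorems for martingale differences.** Let $\{X_t:t\in\mathbb Z\}$ be a strictly stationary and ergodic sequence of $m\times1$ martingale differences, with $\Omega=EX_0X_0'$ finite and positive definite. Define

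$$S_{s,t}=\sum_{s<u\le t}X_u,\qquad V_{s,t}=\sum_{s<u\le t}X_uX_u',\qquad Q_{s,t}=S_{s,t}'V_{s,t}^{-1}S_{s,t}.$$

The Moore–Penrose inverse is used when necessary, so that $Q_{s,t}\le t-s$. Put

$$c_n=2\log\log n+m\log\log\log n-2\log\Gamma(m/2).$$

**THEOREM 2.1.** *For all real $x$ and $y$,*

$$P\Big(\max_{1\le k\le n}Q_{0,k}\le c_n+x,\ \max_{1\le k\le n}Q_{n-k,n}\le c_n+y\Big)\to\exp(-e^{-x/2}-e^{-y/2}).$$

REMARK 2.1. The hypotheses are exactly those of the central limit theorem for stationary ergodic martingale differences. The sequence need not be a function of independent variables.

DEFINITION 2.1. For a stationary integrable sequence of matrices $\{Y_t\}$, let

$$\alpha(b)=E\Big|\frac1b\sum_{t=1}^bY_t-EY_0\Big|,\qquad \tau(b)=E[|Y_0|;|Y_0|>b].$$

The sequence satisfies *condition* (R) if $\alpha(b)=o(1/\mathrm{LL}(b))$ as $b\to\infty$.

**THEOREM 2.2.** *If $\{X_tX_t'\}$ satisfies* (R), *then Theorem 2.1 remains true with $Q_{s,t}$ replaced by $S_{s,t}'\Omega^{-1}S_{s,t}/(t-s)$.*

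REMARK 2.2. Suppose $Y_t$ is a stationary function of i.i.d. variables $\varepsilon_t,\varepsilon_{t-1},\ldots$, with NED coefficients $\psi(b)=E|Y_0-E[Y_0\mid\varepsilon_{-b},\ldots,\varepsilon_0]|$. By Lemma A.2, (R) holds if $\psi(b)+\tau(b)=o(1/\mathrm{LL}(b))$. For i.i.d. $X_t$, Lemmas A.1–A.2 show that (R) is equivalent to Einmahl's condition, which is necessary when $m=1$.

**3. Testing change-points in time series models.** Under the null hypothesis $H_0$ of no change, the observations come from a strictly stationary and ergodic process $\{y_t\}$ with parameter $\lambda_0$. Here $\lambda_0$ is an interior point of a compact set $\Theta\subset R^m$.

Let $l_t(\lambda)=l(\lambda,y_t,y_{t-1},\ldots)$ be an objective function, continuous on $\Theta$ and twice continuously differentiable on a ball $\Theta_0$ centered at $\lambda_0$. Put $D_t(\lambda)=\partial l_t/\partial\lambda$ and $P_t(\lambda)=-\partial^2l_t/\partial\lambda\,\partial\lambda'$. An omitted argument means $\lambda_0$. The versions computed with artificial initial values are denoted by $\tilde l_t,\tilde D_t,\tilde P_t$, and have the same smoothness.

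Let $g_n\to\infty$ with $\log g_n=o(\log n)$. A *segment* is a set $I=(0,k]$ or $I=(n-k,n]$ with $g_n\le k\le n$.

ASSUMPTION 3.1.

(i) $E\sup_\Theta|l_t(\lambda)|<\infty$, and $El_t(\lambda)$ is maximized only at $\lambda_0$.

(ii) $D_t$ is a martingale difference, and $\Omega=ED_tD_t'$ is finite and positive definite.

(iii) $\Sigma=EP_t>0$, and $P_t^*=\sup_{\Theta_0}|P_t(\lambda)|$ satisfies $E[P_t^*\,\mathrm{LL}(P_t^*)^3]<\infty$.

(iv) $E\sup_{|\lambda-\lambda_0|\le r}|P_t(\lambda)-P_t|=o(1/\mathrm{LL}(1/r))$ as $r\to0$.

ASSUMPTION 3.2. Uniformly over segments $I$, with $k$ the length of $I$,

$$\sum_{t\in I}\Big\{\sup_\Theta|l_t-\tilde l_t|+\sup_{\Theta_0}|P_t-\tilde P_t|+|D_t-\tilde D_t|^2\Big\}=o_p\Big(\frac{k}{\mathrm{LL}(k)^2}\Big),$$

$$\Big|\sum_{t\in I}(D_t-\tilde D_t)\Big|^2=o_p\Big(\frac k{\mathrm{LL}(k)}\Big).$$

Assumption 3.2 is void when no initial values are needed. Let $\hat\lambda_I$ maximize $\sum_I\tilde l_t$ over $\Theta$, and define

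$$\hat\Sigma_I=\sum_I\tilde P_t(\hat\lambda_I),\qquad\hat\Omega_I=\sum_I\tilde D_t(\hat\lambda_I)\tilde D_t(\hat\lambda_I)',\qquad\hat C_I=\hat\Sigma_I^{-1}\hat\Omega_I\hat\Sigma_I^{-1}.$$

For $I=(0,k]$, $I'=(k,n]$ and $\hat\delta=\hat\lambda_I-\hat\lambda_{I'}$, the separately studentized and the pooled Wald statistics are

$$W_n^*(k)=\hat\delta'(\hat C_I+\hat C_{I'})^{-1}\hat\delta,$$

$$W_n(k)=\frac{k(n-k)}{n^2}\,\hat\delta'(\hat\Sigma_I+\hat\Sigma_{I'})(\hat\Omega_I+\hat\Omega_{I'})^{-1}(\hat\Sigma_I+\hat\Sigma_{I'})\hat\delta .$$

The second is the statistic of [14].

**THEOREM 3.1.** *Let $H_0$ and Assumptions 3.1–3.2 hold.*

(a) *For every real $x$,*
$$P\Big(\max_{g_n\le k\le n-g_n}W_n^*(k)\le c_n+x\Big)\to\exp(-2e^{-x/2}).$$

(b) *If $\{D_tD_t'\}$ and $\{P_t\}$ satisfy* (R), *the same limit holds for $W_n(k)$.*

(c) *In* (b) *the maximum may be taken over all $1\le k<n$, provided that $g_n=o(\log\log n)$, $\tilde l_t$ is twice differentiable on $\Theta$, and $\sup_tE\log^+\sup_\Theta|\tilde P_t|<\infty$.*

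REMARK 3.1. By Lemma A.3, the assumptions of [14] imply those of (b) with $g_n=\log\log\log n$. The remaining end values of $k$ are negligible by Lemma 6.4(b) of that paper, and its norming constants are $a_n(m)=1+o(1)$ and $b_n(m)=c_n+o(1)$. Thus (b) contains Theorem 3.1 of [14]. In (a), $g_n$ may grow arbitrarily slowly, subject to Assumption 3.2. Some trimming is needed because $\hat\Omega_I$ can vanish on very short segments. We do not claim that the factor $\mathrm{LL}^3$ in Assumption 3.1(iii) is optimal.

**4. Application to regression models.** Consider the model $y_t=z_t'\lambda_0+\varepsilon_t$, estimated by least squares, where $z_t$ may contain lagged values of $y_t$. Then $W_n^*(k)$ is the two-sample heteroskedasticity-robust Chow statistic.

**THEOREM 4.1.** *Let $\{(z_t,\varepsilon_t)\}$ be stationary and ergodic, and let $z_t\varepsilon_t$ be a martingale difference with finite positive definite covariance. If $Ez_tz_t'>0$ and $E[|z_t|^2\mathrm{LL}(|z_t|)^3]<\infty$, then the conclusion of Theorem 3.1*(a) *holds.*

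This allows, for instance, errors whose volatility has arbitrarily long memory. The next result shows that the pooled test has no such robustness.

**THEOREM 4.2.** *For every $K>0$ there is a stationary ergodic martingale difference sequence $X_t\in\{-1,0,1\}$, a function of i.i.d. variables, with the following properties.*

(a) *For $Y_t=X_t^2$, both $\psi(b)$ and $\alpha(b)$ are $O(1/\mathrm{LL}(b))$.*

(b) *Along a subsequence, $P(\max_{k\le n}S_{0,k}^2/(k\Omega)\le c_n+x)\to\exp(-e^{K-x/2})$.*

(c) *In the location model $y_t=\lambda_0+X_t$, with $g_n=o(\log\log n)$,*
$$\liminf_{n\to\infty}P\Big(\max_{g_n\le k\le n-g_n}W_n(k)\le c_n+x\Big)\le\exp(-\tfrac12e^{K-x/2}).$$

REMARK 4.1. Hence $o$ cannot be replaced by $O$ in (R), even for bounded data. For large $K$, the pooled test rejects a true null hypothesis with probability close to one along a subsequence. This establishes the sharpness of the rate; we do not assert that (R) is necessary for each individual process.

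**5. Proofs of Theorems 2.1 and 2.2.** A linear change of variables makes $\Omega=I_m$. We work on the sequence space, with $\mathcal F_t=\sigma(X_s:s\le t)$ and $E_t=E[\,\cdot\mid\mathcal F_t]$. For a random variable $Z$, let $Z(t)$ be its shift by $t$ and let $\Delta Z=Z(1)-Z$. Constants $C,c>0$ depend only on $m$ unless indicated.

Fix $x$ and put

$$\nu=e^{-x/2},\quad q=\log\log n,\quad n_0=e^{q^2},\quad h_j=4^j,\quad\mathcal J=\{j:n_0\le h_j\le n/n_0\}.$$

With $\xi(u)=u-u^2/2$, define

$$\Lambda_{s,t}(\theta)=\sum_{s<u\le t}\xi(\theta'X_u)=\theta'S_{s,t}-\tfrac12\theta'V_{s,t}\theta,\qquad U_{s,t}=\sum_{s<u\le t}(|X_u|^2+E_{u-1}|X_u|^2).$$

Write $S_k^+=S_{0,k}$ and $S_k^-=S_{-k,0}$, and similarly for $V,Q,\Lambda,U$.

Let $\kappa(u)=\min(|u|,|u|^3)$ and $\kappa_{j,t}=\kappa(2^{-j}|X_t|)$. Summing geometric series gives

$$\sum_{j\in\mathcal J}h_jE\kappa_{j,1}\le CE[|X_1|^2\min(1,|X_1|/\sqrt{n_0})]\to0.\tag{5.1}$$

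We have $|e^{\xi(u)}-1-u|\le C\kappa(u)$ and $e^{\xi(u)}\le1+\min(|u|,1)$. Hence, for any probability measure on $\{|\theta|\le2^{1-j}\}$ with mean $\bar\theta$, the average of $e^{\xi(\theta'X_t)}$ equals $1+v_t$, where

$$|v_t-\bar\theta'X_t|\le C\kappa_{j,t},\qquad v_t\le\min(2^{1-j}|X_t|,1).\tag{5.2}$$

Since also $e^{\xi(u)}\le1+u+u^2/2$, the process $\exp(\theta'S_{s,t}-|\theta|^2U_{s,t}/2)$ is a supermartingale in $t$. Applying this to each coordinate gives the standard bound

$$P(|S_{s,t}|\ge y,\ U_{s,t}\le v\text{ for some }t\ge s\mid\mathcal F_s)\le2m\,e^{-y^2/(2mv)}.\tag{5.3}$$

**LEMMA 5.1.** (a) *For any deterministic $1\le u_n\le v_n$,*
$$\max_{u_n\le k\le v_n}(|S_k^\pm|^2/k+Q_k^\pm)\le C\log(1+\log(v_n/u_n))+O_p(1).$$

(b) *Let $0<\beta<1$. Almost surely, for all large $k$ and all $k\le k'\le(1+\beta)k$,*
$$|S_k^\pm|^2\le Ck\,\mathrm{LL}(k),\qquad|S^\pm_{k'}-S^\pm_k|^2\le C\beta k\,\mathrm{LL}(k).$$

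PROOF. Almost surely $V_k^\pm/k\to I_m$ and $U_k^\pm/k\to2m$. Apply (5.3) from the left endpoint of the time interval to get

$$P\Big(\max_{k\le2^i}|S_k^\pm|^2>y2^i,\ U^\pm_{2^i}\le3m2^i\Big)\le2me^{-cy}.$$

A union bound over $i$ gives (a), and the Borel–Cantelli lemma gives the first part of (b). For the second part, argue in the same way between consecutive points $k_i=\lfloor(1+\beta)^i\rfloor$, where the increment of $U^\pm$ is eventually at most $3m\beta k_i$. □

There is therefore a sequence $\eta_n\to0$ such that the events $\mathcal G^\pm$ defined by

$$|V_k^\pm/k-I_m|\le\eta_n,\quad U_k^\pm\le3mk\quad(k\ge\sqrt{n_0}),\qquad|S_k^\pm|^2\le Ck\,\mathrm{LL}(k\vee n)\quad(k\ge1)$$

have probability tending to one. Note that $\mathcal G^-\in\mathcal F_0$. On $\mathcal G^\pm$, for $j\in\mathcal J$ and $\frac14\le2^j|\theta|\le2$,

$$\Lambda_k^\pm(\theta)\le q/2\quad(k\le cqh_j),\qquad\Lambda_k^\pm(\theta)\le-ck/h_j\quad(k\ge Cqh_j).\tag{5.4}$$

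Let $\mu(d\theta)=|\theta|^{-m}d\theta$, let $\mathcal A_j=\{2^{-j-1}<|\theta|\le2^{-j}\}$, and put

$$B=(\pi/q)^{m/2}e^{(c_n+x)/2},\qquad\text{so that}\qquad\frac{\mu(\mathcal A_j)}B=\frac{\nu\log4}{\log n}.$$

**LEMMA 5.2.** *Fix a real $u$. On $\mathcal G^\pm$ the following hold uniformly in $k\le n$.*

(a) *If $k\ge n_0$ and $Q_k^\pm\ge c_n+x+u$, then $\hat\theta=(V_k^\pm)^{-1}S_k^\pm$ satisfies $|\hat\theta|^2\asymp q/k$, and*
$$\int_{|\theta-\hat\theta|\le q^{-1/4}|\hat\theta|}e^{\Lambda_k^\pm}d\mu\ge(e^{u/2}-o(1))B.$$

(b) *If $Q_k^\pm\le c_n+x+u$, then for every Borel set $\mathcal D\subset\{0<|\theta|\le2/\sqrt{n_0}\}$,*
$$\int_{\mathcal D}e^{\Lambda_k^\pm}d\mu\le(e^{u/2}+o(1))B+C\mu(\mathcal D).$$

PROOF. For $k<\sqrt{n_0}$, part (b) follows from $\Lambda_k^\pm\le1$ on $\mathcal D$. Otherwise, dropping indices,

$$\Lambda(\theta)=Q/2-(\theta-\hat\theta)'V(\theta-\hat\theta)/2,\qquad|\hat\theta|^2\sim Q/k.$$

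If $Q\ge3q/2$, the ball in (a) contains all but a fraction $e^{-c\sqrt q}$ of this Gaussian integral. Its contribution is thus $(1+o(1))(2\pi/Q)^{m/2}e^{Q/2}$. This expression increases with $Q$, and is asymptotic to $e^{u/2}B$ at $Q=c_n+x+u$. Part (a) follows.

For (b), the region $|\theta|\le(kq)^{-1/2}$ contributes at most $C\mu(\mathcal D)$. Elsewhere the density of $\mu$ is at most $(kq)^{m/2}$. The remaining integral is therefore $O(q^{m/2}e^{Q/2})=o(B)$ if $Q<3q/2$. If $Q\ge3q/2$, its part outside the ball is $O(q^{m/2}e^{Q/2-c\sqrt q})=o(B)$. □

We now treat the forward sums.

**LEMMA 5.3.** $P(\max_{k\le n}Q_k^+\le c_n+x)\to e^{-\nu}$.

PROOF. For $j\in\mathcal J$ let $M^j_{s,t}=B^{-1}\int_{\mathcal A_j}e^{\Lambda_{s,t}}d\mu$. Its initial value is $p=\nu\log4/\log n$, and it tends to zero a.s. as $t\to\infty$. Let $\zeta_s^j$ be the least integer $\zeta\ge1$ such that

$$\sup_{\mathcal A_j}\Lambda_{s-k,s}\le-k/(16h_j)\quad\text{for all }k\ge\zeta h_j.$$

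This variable is a.s. finite and $\mathcal F_s$-measurable. Dropping $j$, we have

$$M_{s',t}\le e^{-(s-s')/(16h)}M_{s,t}\qquad\text{if }s'\le s-\zeta_sh,\ t\ge s.\tag{5.5}$$

On $\mathcal G^-$, the event $\zeta_0>y$ forces $|S_k^-|\ge k/(20\sqrt h)$ for some $k\ge yh$. Applying (5.3) on dyadic ranges of $k$ gives, for integers $y\ge1$,

$$P(\zeta_0>y,\mathcal G^-)\le Ce^{-cy}.\tag{5.6}$$

*Step 1.* We show that, for $0<\epsilon<1$,

$$\limsup_nP\Big(\zeta_0^j>y\text{ and }\sup_tM^j_{0,t}\ge\epsilon\text{ for some }j\in\mathcal J\Big)\le C\nu\epsilon^{-1}e^{-cy}.\tag{5.7}$$

Fix $j$. By (5.2), $M_{s,t}e^{-K_{s,t}}$ is a supermartingale, where $K_{s,t}=C\sum_{s<u\le t}E_{u-1}\kappa_{j,u}$. Put $o_s=\log(\sup_tM_{s,t}/\epsilon)$, let $t_s$ be the first time attaining this supremum, and put $w_s=\zeta_s+16o_s$. Let $\eta\le1/16$ be a small constant. Call $s$ *costly* if $o_s\ge0$ and $K_{s,t_s}\ge\eta w_s$.

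Suppose that $s'<s$ are costly and that $(s',t_{s'}]$ meets $(s,t_s]$. Either $s-s'<\zeta_sh$, or (5.5) with $t=t_{s'}$ gives $s-s'\le16o_sh$. In both cases $s-s'\le w_sh$.

Among the costly $s\in[1,T]$ with $t_s\le s+T'$, select one with the largest $w_s$. Discard those whose intervals meet its interval, and repeat. The selected intervals are disjoint, and a selected $s$ accounts for at most $3w_sh\le3hK_{s,t_s}/\eta$ points. The total number of points is therefore at most $3hK_{0,T+T'}/\eta$. Take expectations, divide by $T$, and let $T\to\infty$ and then $T'\to\infty$. This gives

$$P(0\text{ is costly})\le Ch_jE\kappa_{j,1}/\eta,$$

and the sum over $j$ tends to zero by (5.1).

If $o_0\ge0$ and $0$ is not costly, then $\sup_tM_{0,t}e^{-K_{0,t}}\ge\epsilon e^{-\eta\zeta_0}$. Given $\mathcal F_0$, this has probability at most $pe^{\eta\zeta_0}/\epsilon$. Now (5.6) and summation over $j$ prove (5.7).

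*Step 2.* For each $j$,

$$\sum_{s\le0}1\{\zeta_s\le y,\,M_{s,0}\le1\}M_{s,0}\le(y+16)h.$$

Indeed, take the latest $s$ that contributes. At most $yh$ terms lie at distance less than $yh$ from it, and (5.5) bounds the sum of the others by $16h$. By stationarity and (5.1), it follows that the variable

$$\mathcal R=\sum_{j\in\mathcal J}\sum_{t\ge1}1\{\zeta_0^j\le y,\,M^j_{0,t-1}\le1\}M^j_{0,t-1}\kappa_{j,t}$$

satisfies $E\mathcal R\le(y+16)\sum_jh_jE\kappa_{j,1}\to0$.

*Step 3.* Fix an integer $N>2\nu$ and let $n_{(i)}=\lfloor n^{i/N}\rfloor$. For $1\le i\le N$, let $\bar M^i_t$ be the sum of $1\{\zeta_0^j\le y\}M^j_{0,t}$ over those $j$ with $n_{(i-1)}n_0\le h_j\le n_{(i)}/n_0$. Let $\mathcal E_i$ be the event that $\bar M^i_t\ge1$ for some $t\in[n_{(i-1)},n_{(i)}]$. Let $\sigma_i$ be the first such $t$, or $n_{(i)}$ if there is none.

On $\mathcal G^+$ we have $\bar M^i_{n_{(i-1)}}=\bar M^i_0+o(1)$ and, by (5.4), $\bar M^i_{n_{(i)}}=o(1)$. Moreover $\bar M_0^i\le\nu/N+o(1)$, and (5.6) gives

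$$E|\bar M_0^i-\nu/N|\le C\nu e^{-cy}/N+o(1).$$

Work on $\{\bar M^i_{n_{(i-1)}}<1\}$, whose probability tends to one. By (5.2), $\bar M^i_{\sigma_i}\le2$. Also by (5.2), the overshoot above $1$ is at most $2\delta+2\delta^{-2}\mathcal R$ for every $\delta>0$. Hence $\bar M^i_{\sigma_i}=1_{\mathcal E_i}+o_p(1)$.

Up to time $\sigma_i$, the process $\bar M^i$ differs from a martingale by at most $C\mathcal R$. Optional stopping yields

$$P(\mathcal E_i\mid\mathcal F_{n_{(i-1)}})=\bar M_0^i+o_p(1).$$

Successive conditioning then gives

$$\limsup_n\Big|P\Big(\bigcap_i\mathcal E_i^c\Big)-(1-\nu/N)^N\Big|\le C\nu e^{-cy}.$$

*Step 4.* If $N$ is large, Lemma 5.2(b) shows that on $\mathcal G^+$ each $\mathcal E_i$ implies $\max_{k\le n}Q_k^+>c_n+x-\epsilon$.

Conversely, suppose that $Q_k^+\ge c_n+x+6\epsilon$ for some $k\le n$. By Lemma 5.1(a), we may assume that $n_{(i-1)}n_0^2\le k\le n_{(i)}/n_0^2$ for some $i$. The ball in Lemma 5.2(a) meets at most two annuli. Their indices lie in the range used for $\bar M^i$, and their values $M^j_{0,k}$ add up to at least $1+2\epsilon$. So $\mathcal E_i$ occurs, unless the event in (5.7) does.

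Let $y\to\infty$ and then $N\to\infty$. Since $x$ and $\epsilon$ are arbitrary, the lemma follows. □

For the backward sums we let the right endpoint move, and we need a finer division of the values of $\theta$. Fix a small $\epsilon>0$. Take Borel sets $\mathcal C_1,\ldots,\mathcal C_N$ of positive measure such that

$$\mathcal C_i\subset\{|\theta-\theta_i|\le\epsilon|\theta_i|\},\qquad\tfrac12\le|\theta_i|\le1,\qquad\Big|\sum_i\mu(\mathcal C_i)/\mu(\mathcal A_0)-1\Big|\le\epsilon.$$

Call this system *separated* if its members are disjoint compact subsets of the interior of $\mathcal A_0$.

For $a=(j,i)$ with $j=j_a\in\mathcal J$, put $\mathcal C_a=2^{-j}\mathcal C_i$, $\rho_a=2^{-j}|\theta_i|$, $h_a=4^j$ and $p_a=\mu(\mathcal C_a)/B$. Order the indices $a$ by decreasing $j$, breaking ties in any way. Then $p_a\asymp1/\log n$ and $|\sum p_a-\nu|\le\epsilon\nu+o(1)$. Define the a.s. finite variables

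$$r_a=\sup_{s\le0}\frac1B\int_{\mathcal C_a}e^{\Lambda_{s,0}}d\mu,\qquad R_a=\frac1B\int_{\mathcal C_a}\sup_{s\le0}e^{\Lambda_{s,0}}d\mu,$$

which satisfy $p_a\le r_a\le R_a$. For a large integer $J$, put $d_a=2^{-J}h_a$ and

$$\chi_a=1\{r_a\ge1\},\qquad\hat\chi_a=\max_{0\le u<d_a}\chi_a(-u),$$

$$F_a=\prod_{b<a}(1-\hat\chi_b),\qquad G_a=\prod_{b:\,j_b>j_a+J}(1-\hat\chi_b).$$

We write $o_*(1)$ for a quantity whose upper limit in $n$, in absolute value, tends to zero as $J\to\infty$.

**LEMMA 5.4.** *We have*

$$\sum_aG_a\hat\chi_a\le N(J+1),\qquad\sum_a(G_a-F_a)\le N(J+1),\tag{5.8}$$

$$E|\Delta F_a|\vee E|\Delta F_{a+1}|\le2/d_a,\qquad\sum_ah_aE|\Delta G_a|\le2N2^{-J},\tag{5.9}$$

$$\sum_aE[G_a\hat\chi_a;\,r_a<e^{-\epsilon}]=o_*(1).\tag{5.10}$$

PROOF. Only indices within $J$ scales of the first $b$ with $\hat\chi_b=1$ contribute to (5.8).

Every run of ones in $\hat\chi_b(t)$ has length at least $d_b$. So a run of zeros of $F_{b+1}(t)$ either contains a run of zeros of $F_b(t)$, or has length at least $d_b$ and lies in $\{t:(F_b\hat\chi_b)(t)=1\}$. Counting runs per unit time gives

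$$E|\Delta F_{b+1}|\le E|\Delta F_b|+2E[F_b\hat\chi_b]/d_b.$$

Now (5.9) follows from $\sum_bF_b\hat\chi_b\le1$ and $\sum_{a:\,j_a<j_b-J}h_a/d_b\le N2^{-J}$.

For (5.10), let $\sigma$ be the first time in $(-d_a,0]$ with $r_a(\sigma)\ge1$. Then $\log r_a\ge\inf_{\mathcal C_a}\Lambda_{\sigma,0}$. On $\mathcal G^-$ we have $U_{\sigma,0}\le3m2^{-J}h_a$, so for large $J$ the event $r_a<e^{-\epsilon}$ requires $|S_{\sigma,0}|\ge c\epsilon\sqrt{h_a}$. By (5.3), this has conditional probability at most $2m\exp(-c\epsilon^22^J)$ given $\mathcal F_\sigma$.

The factor $G_a$ can be replaced by $G_a(-d_a)$, and back again, at a cost $d_aE|\Delta G_a|$ each time. By (5.8)–(5.9), the sum in (5.10) is at most

$$CN(J+1)\exp(-c\epsilon^22^J)+CN4^{-J}+N(J+1)\{1-P(\mathcal G^-)\}.\qquad□$$

**LEMMA 5.5.** (a) *There are events $\mathcal H$ with $P(\mathcal H)\to1$ such that, for large $n$ and all $a$,*
$$P(\hat\chi_a=1,\mathcal H\mid\mathcal F_{-n/2})\le(\log n)^{-3/4}.$$

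(b) *For a separated system, $P(\hat\chi_a=\hat\chi_b=1$ for some $a\ne b$ with $|j_a-j_b|\le J)\to0$.*

PROOF. Fix $\gamma>0$. If $\hat\chi_a=1$, then $\Lambda_{s,t}(\theta)\ge\log(1/p_a)=q-O(1)$ for some $\theta\in\mathcal C_a$, some $t\in(-d_a,0]$ and some $s\le t$. On $\mathcal G^-$ we have $\Lambda_{t,0}(\theta)\ge-C\sqrt q$. Hence $\Lambda_k^-(\theta)\ge q-O(\sqrt q)$ for $k=-s$, and $k\in[cqh_a,Cqh_a]$ by (5.4).

By Lemma 5.1(b), changing $k$ by a factor of at most $1+\beta$ and $\theta$ by at most $\beta\rho_a$ changes $\Lambda_k^-(\theta)$ by at most $(C\sqrt\beta+o(1))q$. So there are deterministic sets $\mathcal N_a\subset[cqh_a,Cqh_a]\times\mathcal C_a$ of bounded cardinality such that, on an event $\mathcal H\subset\mathcal G^-$ with $P(\mathcal H)\to1$,

$$\hat\chi_a=1\quad\Longrightarrow\quad\Lambda_k^-(\theta)\ge(1-\gamma)q\ \text{ for some }(k,\theta)\in\mathcal N_a.$$

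By the maximal ergodic inequality, we may also require on $\mathcal H$ that

$$\sup_{k\ge1}\frac1k\sum_{-k<t\le0}E_{t-1}[|X_t|^2\min(1,|X_t|/\sqrt{n_0})]=o(1).$$

Let $\phi_t$, $-k<t\le0$, be deterministic vectors with $|\phi_t|=O(\rho_a)$ and $k=O(qh_a)$. The exponential of $\sum\{\xi(\phi_t'X_t)-CE_{t-1}\kappa(\phi_t'X_t)\}$ has conditional mean at most one, and the subtracted sum is $o(q)$ on $\mathcal H$. Thus, for each fixed $z$,

$$P\Big(\sum\xi(\phi_t'X_t)\ge zq,\ \mathcal H\ \Big|\ \mathcal F_{-n/2}\Big)\le(\log n)^{-z+o(1)}.\tag{5.11}$$

Taking $\gamma=1/5$ proves (a).

For (b), let $(k,\theta)\in\mathcal N_a$ and $(k',\theta^*)\in\mathcal N_b$ with $k\le k'$, and put $\phi_t=\frac12(\theta1\{t>-k\}+\theta^*1\{t>-k'\})$. Then

$$\sum\xi(\phi_t'X_t)\ge\tfrac12\{\Lambda_k^-(\theta)+\Lambda_{k'}^-(\theta^*)\}+\tfrac18(\theta-\theta^*)'V_k^-(\theta-\theta^*).$$

On $\mathcal H$, separation makes the last term at least $c'q$, where $c'>0$ depends only on the system. Take $\gamma<c'/2$ and apply (5.11) with $z=1+\gamma$ to each of the $O(\log n)$ pairs. □

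The following lemma is the main step for the backward sums.

**LEMMA 5.6.** *Let $Z_a\in[0,1]$ be $\mathcal F_0$-measurable with $\sum_ah_aE|\Delta Z_a|\to0$, and put $w_a=Z_aG_a$. There are $\delta_a\ge0$ with $\sum_a\delta_a=o_*(1)$ such that*

$$\text{(a)}\ \ E[w_a\chi_a]\ge p_a(Ew_a-C\epsilon)-\delta_a,\qquad\text{(b)}\ \ E[w_a\hat\chi_a]\le p_a(Ew_a+C\epsilon)+\delta_a.$$

PROOF. We drop the index $a$ and write $\kappa_1=\kappa_{j_a,1}$. The symbol $\delta$ denotes any nonnegative term whose sum over $a$ is $o_*(1)$. By (5.1) and (5.9), $\rho^{-2}(E\kappa_1+E|\Delta w|)$ is such a term.

Let $L=\lfloor\log n\rfloor$, $Y_t=X_tX_t'1\{|X_t|\le L\}$ and $\bar Y=L^{-1}\sum_{t=1}^LY_t$. Then $E|\bar Y-I_m|\to0$. For a bounded random matrix $\Phi$, stationarity gives

$$|E\langle\Phi,Y_1-\bar Y\rangle|\le L^3E|\Delta\Phi|.\tag{5.12}$$

If $E|\Delta\Phi|=O(\rho+E|\Delta w|)$, the sum of these bounds over $a$ is $O(L^3/\sqrt{n_0})\to0$. Both $|\Delta\log r|$ and $|\Delta\log R|$ are at most $\sup_{\mathcal C_a}|\xi(\theta'X_1)|$, whose mean is $O(\rho)$.

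For a smooth $g:(0,\infty)\to[0,1]$ that vanishes near zero and is eventually constant, put

$$f_g(r)=\int_0^r\!\!\int_u^\infty g(v)v^{-2}dv\,du,\qquad\gamma_g=\int_0^\infty g(v)v^{-2}dv.$$

Then $f_g$ is concave, $0\le f_g'\le\gamma_g$ and $r^2f_g''=-g$. The functions $r^if_g^{(i)}$, $i=1,2,3$, are bounded, and so is $f_g$ when $g$ has compact support.

(a) Choose $g$ with compact support in $(1,\infty)$ and $\gamma_g\ge1-\epsilon$. Let $\varphi$ be smooth, concave and nondecreasing, with $\varphi(u)=u$ for $u\le0$ and $\varphi$ constant for $u\ge1$. Put $p'=(1-\epsilon)^2p$ and

$$f(r)=f_g(r)-p'\varphi(\log r).$$

For large $n$, $f$ is nondecreasing on $[(1-\epsilon)p,\infty)$. It is bounded there, together with $r^if^{(i)}$ for $i\le3$, uniformly in $n$. Moreover,

$$r^2f''(r)\ge p'1\{r\le1\}-g(r).$$

Let $s$ be the latest maximizer in the definition of $r$. Apply (5.2) to the probability measure on $\mathcal C_a$ proportional to $e^{\Lambda_{s,0}}d\mu$, whose mean $\bar\theta$ is $\mathcal F_0$-measurable. This gives $r(1)\ge\max\{p,r(1+v_1)\}$.

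Let $\mathcal S=\{\rho|X_1|\le\epsilon/4\}$. Using monotonicity and Taylor's formula on $\mathcal S$, and boundedness off $\mathcal S$, we obtain

$$\Delta f(r)\ge rf'(r)\bar\theta'X_1+\tfrac12r^2f''(r)(\bar\theta'X_1)^21_{\mathcal S}-C_\epsilon\kappa_1.$$

Multiply by $w$ and take expectations. The linear term vanishes, and stationarity gives $|E[w\Delta f(r)]|\le C_\epsilon E|\Delta w|$. Hence

$$\rho^{-2}E[wg(r)(\bar\theta'X_1)^2]\ge p'\rho^{-2}E[w(\bar\theta'X_1)^2;\,|X_1|\le L]-\delta.\tag{5.13}$$

Here the indicator $1\{r\le1\}$ was removed at a total cost $O(N(J+1)\max p_a)$, by (5.8).

With $u=\theta_i/|\theta_i|$, the quantity $\rho^{-2}(\bar\theta'X_1)^2$ lies between the two values $\langle uu'\pm3\epsilon I_m,X_1X_1'\rangle$. By (5.12), the right side of (5.13) is therefore at least $p(Ew-C\epsilon)-\delta$. Again by (5.12), the left side is at most

$$(1+3m\epsilon)E[wg(r)]+CE\big[wg(r)\{|\bar Y-I_m|+|X_1|^21(|X_1|>L)\}\big]+\delta.$$

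Since $\sum_aw_ag(r_a)\le N(J+1)$, the middle terms have a sum tending to zero. As $g(r)\le\chi$, part (a) follows.

(b) The process $\Lambda_t^*(\theta)=\sup_{s\le t}\Lambda_{s,t}(\theta)$ satisfies Page's recursion

$$\Lambda_t^*=\Lambda_{t-1}^*+\xi(\theta'X_t)+\iota_t,\qquad\iota_t=(\Lambda_{t-1}^*+\xi(\theta'X_t))_-.$$

Now let $\bar\theta$ be the mean of the probability measure on $\mathcal C_a$ proportional to $e^{\Lambda_0^*}d\mu$. Then $R(1)\le R(1+v_1)+B^{-1}\int_{\mathcal C_a}\iota_1d\mu$. Use Taylor's formula when $\rho|X_1|\le1/4$ and concavity otherwise. This gives

$$\Delta f_g(R)\le Rf_g'(R)\bar\theta'X_1-\tfrac12g(R)(\bar\theta'X_1)^21\{|X_1|\le L\}+C_g\kappa_1+\frac{\gamma_g}B\int_{\mathcal C_a}\iota_1d\mu.\tag{5.14}$$

For any $H$, the recursion yields

$$\sum_{t=1}^H\iota_t\le\max_{0\le t\le H}(-\Lambda_{0,t})\le\tfrac12\theta'V_{0,H}\theta+\max_{t\le H}|\theta'S_{0,t}|.$$

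Take $H=\lfloor q\rfloor h$. By stationarity and Doob's inequality,

$$E[w\iota_1]\le\tfrac12|\theta|^2\{Ew+HE|\Delta w|+E|V_{0,H}/H-I_m|\}+2|\theta|H^{-1/2}.$$

Consequently $\rho^{-2}B^{-1}\int_{\mathcal C_a}E[w\iota_1]d\mu\le\frac12(1+\epsilon)^2pEw+\delta$.

Suppose first that $g$ has compact support. Multiply (5.14) by $w/\rho^2$, take expectations, and apply (5.12) to $\Phi=wg(R)\bar\theta\bar\theta'/\rho^2$. This is allowed because $|\Delta\bar\theta|\le C\rho\sup_{\mathcal C_a}|\xi(\theta'X_1)|$. Since $\Phi$ and $\bar Y$ are positive semidefinite, we get

$$(1-\epsilon)^3E[wg(R);\,|\bar Y-I_m|\le\epsilon]\le\gamma_g(1+\epsilon)^2pEw+\delta.\tag{5.15}$$

For general $g$, (5.15) holds with $w$ replaced by $1$. Indeed, $\Delta f_g(R)$ is a difference of identically distributed variables and is bounded above by an integrable variable, so its mean is zero.

Choose $g_1$ equal to one on $[e^{-\epsilon},2/\epsilon]$, with compact support in $(e^{-2\epsilon},\infty)$. Choose $g_2$ equal to one on $[2/\epsilon,\infty)$ and zero below $1/\epsilon$. Then $\gamma_{g_1}\le e^{2\epsilon}$ and $\gamma_{g_2}\le\epsilon$. By (5.8), (5.10) and $r\le R$,

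$$E[w\hat\chi]\le E[wg_1(R)+g_2(R);\,|\bar Y-I_m|\le\epsilon]+\delta.$$

Two applications of (5.15) prove (b). □

**LEMMA 5.7.** *For any events $A_n\in\mathcal F_{-n/2}$,*
$$P\Big(A_n,\ \max_{k\le n}Q_k^-\le c_n+x\Big)-e^{-\nu}P(A_n)\to0.$$

PROOF. Put $Z=1_{A_n}$ and $Z^{[H]}=H^{-1}\sum_{0\le u<H}Z(-u)$. Let $K$ be a power of two with $K\asymp\log^3n$, and set $Z_a=Z^{[Kh_a]}$ and $Z_a'=Z^{[h_a/K]}$. Both are $\mathcal F_{-n/2}$-measurable. Since $|\Delta Z_a|\le1/(Kh_a)$, Lemma 5.6 applies to $Z_a$.

We first show that $Z$ may be replaced by $Z_a$. For $\Phi=F_a$ or $\Phi=F_a\hat\chi_a=F_a-F_{a+1}$, stationarity and (5.9) give

$$|E[(Z-Z_a')\Phi]|\le(h_a/K)E|\Delta\Phi|\le2^{J+2}/K,$$

and the sum of these bounds over $a$ tends to zero. The parallelogram law gives

$$\|Z^{[H]}-Z^{[2H]}\|_2^2=\|Z^{[H]}\|_2^2-\|Z^{[2H]}\|_2^2.$$

By the Cauchy–Schwarz inequality, $\sum_aE|Z_a'-Z_a|=O(q\sqrt{\log n})$. Lemma 5.5(a) and $\sum F_a\hat\chi_a\le1$ now yield

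$$\sum_aE[|Z_a'-Z_a|F_a\hat\chi_a]\le P(\mathcal H^c)+O(q(\log n)^{-1/4})\to0.$$

Put $u_a=E[ZF_a]$, so that $u_a-u_{a+1}=E[ZF_a\hat\chi_a]$. The preceding estimates and (5.8) show that

$$\sum_a|u_a-u_{a+1}-E[Z_aF_a\hat\chi_a]|\to0,\qquad\sum_ap_a|u_a-Ew_a|\to0.$$

Since $F_a\le G_a$, Lemma 5.6(b) gives $u_{a+1}\ge(1-p_a)u_a-C\epsilon p_a-\delta_a$, with new $\delta_a$ whose sum is $o_*(1)$. Iterating, and then letting $J\to\infty$, we get

$$P(A_n,\text{ all }r_a<1)\ge e^{-\nu}P(A_n)-C\nu\epsilon-o(1).\tag{5.16}$$

For a separated system, $\sum_aE[(G_a-F_a)\hat\chi_a]\to0$ by (5.8) and Lemma 5.5(b). Lemma 5.6(a) then gives $u_{a+1}\le(1-p_a)u_a+C\epsilon p_a+\delta_a$. Iterating and using (5.10), we get

$$P(A_n,\text{ all }r_a<e^{-\epsilon})\le e^{-\nu}P(A_n)+C\nu\epsilon+o(1).\tag{5.17}$$

Partition $\mathcal A_0$ into finitely many small sets with null boundaries. Use (5.16) with open neighborhoods of their closures. By Lemma 5.1(a), we need only consider $n_0^2\le k\le n/n_0^2$. On $\mathcal G^-$, if $Q_k^-\ge c_n+x+\epsilon$ for such a $k$, then the ball of Lemma 5.2(a) lies in a single $\mathcal C_a$, and so $r_a\ge1$.

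Use (5.17) with compact subsets of the interiors of the same sets. On $\mathcal G^-$, if $\max_{k\le n}Q_k^-\le c_n+x-3\epsilon$, then all $r_a<e^{-\epsilon}$, by Lemma 5.2(b) and (5.4). Since $x$ and $\epsilon$ are arbitrary, the lemma follows. □

PROOF OF THEOREM 2.1. By Lemma 5.1(a), the forward maximum may be restricted to $k\le n/2$. Shift time by $-n$. The forward event then belongs to $\mathcal F_{-n/2}$, and Lemmas 5.3 and 5.7 give the result. □

PROOF OF THEOREM 2.2. Let $k_n=\exp((\log n)^\beta)$ with $\beta>0$ small. By Lemma 5.1(a), both versions of the statistic are at most $q$ for $k\le k_n$, with probability tending to one. By Lemma A.1 with $b=\lfloor k_n^{1/3}\rfloor$, we have $\sup_{k\ge k_n}|V_k^\pm/k-I_m|=o_p(1/q)$. As $\max_{k\le n}Q_k^\pm=O_p(q)$, the two versions differ by $o_p(1)$ uniformly in $k_n\le k\le n$. □

**6. Proof of Theorem 3.1.** We use Section 5 with $X_t=D_t$. For a segment $I$ of length $k$, write $S_I,V_I,Q_I$ for the corresponding quantities, and put $H_I=\sum_IP_t$. All estimates are uniform over segments. By stationarity, an almost sure limit for sums ending at $0$ gives a uniform limit in probability for segments ending at $n$. Let $k_n=\exp((\log n)^\beta)$, with $\beta$ chosen below.

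**LEMMA 6.1.** *We have $\hat\Sigma_I/k=\Sigma+o_p(1)$, $\hat\Omega_I/k=\Omega+o_p(1)$ and, with a constant depending on $\Sigma$,*
$$|\hat\lambda_I-\lambda_0|\le C|S_I|/k+o_p(k^{-1/2}).$$
*For $k\ge k_n$, moreover,*
$$\hat\lambda_I-\lambda_0=H_I^{-1}S_I+o_p((kq)^{-1/2}),\quad\hat\Sigma_I=H_I+o_p(k/q),\quad\hat\Omega_I=V_I+o_p(k/q).$$

PROOF. The uniform ergodic theorem and Assumptions 3.1(i) and 3.2 give $\hat\lambda_I-\lambda_0=o_p(1)$. The first-order condition is then

$$\bar H_I(\hat\lambda_I-\lambda_0)=S_I+o_p((k/\mathrm{LL}(k))^{1/2}),$$

where $\bar H_I$ is the average of $\sum_I\tilde P_t(\lambda)$ along the line from $\lambda_0$ to $\hat\lambda_I$.

Let $\omega(r)$ be the expectation in Assumption 3.1(iv). By the maximal ergodic inequality, whenever $|\hat\lambda_I-\lambda_0|\le r$, both $\bar H_I$ and $\hat\Sigma_I$ equal

$$H_I+kO_p(\omega(r))+o_p(k/\mathrm{LL}(k)^2).$$

Letting $r\to0$ shows that they are $k(\Sigma+o_p(1))$. This gives the bound on $\hat\lambda_I$, and Lemma 5.1(b) gives $|\hat\lambda_I-\lambda_0|^2=O_p(\mathrm{LL}(k)/k)$. For $k\ge k_n$ we may therefore take $r=k_n^{-1/3}$, for which $\omega(r)=o(1/q)$. The expansions of $\hat\lambda_I$ and $\hat\Sigma_I$ follow.

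By the Borel–Cantelli lemma, $\max_IP_t^*=o_p(k/\mathrm{LL}(k)^3)$. With Assumption 3.2, this gives $\sum_I\sup_{\Theta_0}|\tilde P_t|^2=o_p(k^2/\mathrm{LL}(k)^3)$. Hence

$$\sum_I|\tilde D_t(\hat\lambda_I)-D_t|^2\le2\sum_I|\tilde D_t-D_t|^2+2|\hat\lambda_I-\lambda_0|^2\sum_I\sup_{\Theta_0}|\tilde P_t|^2=o_p(k/\mathrm{LL}(k)^2).$$

The Cauchy–Schwarz inequality now gives $\hat\Omega_I=V_I+o_p(k/\mathrm{LL}(k))$. □

PROOF OF THEOREM 3.1. Given a split of the sample, let $I$ be the shorter part, of length $k\le n/2$, and let $I'$ be the longer part. Doob's inequality gives $S_{I'}=O_p(\sqrt n)$, so $\hat\lambda_{I'}-\lambda_0=O_p(n^{-1/2})$.

By Lemma 6.1, both statistics are at most $C|S_I|^2/k+O_p(1)$, where $C$ depends only on $\Sigma$ and $\Omega$. Choose $\beta$ small. Lemma 5.1(a) then shows that, with probability tending to one, both statistics and $Q_I$ are at most $q$ for $k\le k_n$ and for $k\ge n/n_0$.

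For $k_n\le k\le n/n_0$, Lemma 6.1 gives

$$\hat\lambda_I-\hat\lambda_{I'}=H_I^{-1}S_I+o_p((kq)^{-1/2}),\qquad\hat C_I+\hat C_{I'}=H_I^{-1}V_IH_I^{-1}+o_p((kq)^{-1}).$$

Since $|S_I|^2/k=O_p(q)$, the statistic $W_n^*$ equals $Q_I+o_p(1)$ in this range.

Under (R), Lemma A.1 gives $H_I/k=\Sigma+o_p(1/q)$ and $V_I/k=\Omega+o_p(1/q)$, and likewise for $I'$. The bound on $\tau$ needed for $\{P_t\}$ follows from Assumption 3.1(iii). So $W_n$ also equals $Q_I+o_p(1)$ in this range.

Finally, Theorem 2.1 gives $\max_{k\le g_n}Q_k^\pm=c_{g_n}+O_p(1)$, and $c_n-c_{g_n}\to\infty$. The trimming is thus immaterial, and (a) and (b) follow from Theorem 2.1 with $y=x$.

For (c), let $k<g_n$. Markov's inequality gives $\max_I\sup_\Theta|\tilde P_t|\le\sqrt n$ with probability tending to one. Hence $\hat\Sigma_I+\hat\Sigma_{I'}=O_p(n)$, while $\hat\Omega_I+\hat\Omega_{I'}\ge\hat\Omega_{I'}=n(\Omega+o_p(1))$. Since $\Theta$ is bounded, the statistic is $O_p(g_n)=o_p(q)$. □

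**7. Proofs of Theorems 4.1 and 4.2.**

PROOF OF THEOREM 4.1. Take $l_t(\lambda)=y_tz_t'\lambda-(z_t'\lambda)^2/2$. Then $D_t=z_t\varepsilon_t$ and $P_t(\lambda)=z_tz_t'$, so Assumption 3.1 holds. Assumption 3.2 is void. □

PROOF OF THEOREM 4.2. Choose increasing integers $N_i$ such that $q_i=\log\log N_i>K$ and $q_{i+1}/q_i\to\infty$. Put $\gamma_i=K/q_i$, so that $\sum_{j\ge i}\gamma_j\sim\gamma_i$. Take independent symmetric signs $\varepsilon_t$ and Bernoulli variables $\eta_{i,t}$ with mean $\gamma_i/N_i$. Define

$$X_t=\varepsilon_t\prod_{j\ge1}\prod_{u=0}^{N_j-1}(1-\eta_{j,t-u}).$$

This is a stationary ergodic martingale difference sequence with $\Omega>0$. Dropping the factors with $N_j>b$ changes $X_t$ with probability at most $\sum_{N_j>b}\gamma_j=O(1/\mathrm{LL}(b))$. Together with Lemma A.2, this proves (a).

Let $X_t^{(i)}$ retain only the factors with $j<i$. This sequence is $N_{i-1}$-dependent, and its variance is $\Omega_i=\Omega(1+(K+o(1))/q_i)$. With probability at least $1-2\sum_{j\ge i}\gamma_j\to1$, it agrees with $X_t$ on $[1,N_i]$.

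Let $k_i^*=\exp((\log N_i)^\beta)$ with $\beta$ small. Apply Lemma A.1(a) to $(X_t^{(i)})^2$ with $b=\lfloor(k_i^*)^{1/3}\rfloor$. For large $i$ we have $b\ge N_{i-1}^2$, so $\alpha(b)=O(b^{-1/4})$. It follows that $V_{0,k}/k=\Omega_i+o_p(1/q_i)$ uniformly in $k_i^*\le k\le N_i$. By Theorem 2.1 and Lemma 5.1(a),

$$\max_{k_i^*\le k\le N_i}\frac{S_{0,k}^2}{k\Omega}=\max_{k\le N_i}Q_{0,k}+2K+o_p(1),\tag{7.1}$$

and the values $k<k_i^*$ are negligible. This proves (b) along $n=N_i$.

For (c), take $n=N_i^2$ and a parameter interval containing $[\lambda_0-1,\lambda_0+1]$. Since $X_t^2\le(X_t^{(i+1)})^2$, the residual sum of squares satisfies

$$\hat\Omega_I+\hat\Omega_{I'}\le V_{0,n}\le n(\Omega+o_p(1/q_i)).$$

For $k\le N_i$ we also have $\hat\delta=S_{0,k}/k+O_p(n^{-1/2})$. So $\max_kW_n(k)$ is at least the right side of (7.1), up to $o_p(1)$. As $c_n=c_{N_i}+2\log2+o(1)$, Theorem 2.1 gives (c). □

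## APPENDIX: LEMMAS A.1–A.3

**LEMMA A.1.** (a) *Uniformly over stationary integrable sequences,*
$$\sup_{k\ge b^3}\Big|\frac1k\sum_{t=1}^kY_{\pm t}-EY_0\Big|=O_p\Big(\alpha(b)+\tau(b)+\frac{1+E|Y_0|}b\Big).$$

(b) *If $Y_t=X_tX_t'$, then $\tau(2b\,\mathrm{tr}\,\Omega)\le2\sqrt m\,\alpha(b)$.*

PROOF. (a) Divide the sum into blocks of length $b$. The maximal ergodic inequality, applied to the norms of the centered block means, bounds the contribution of the complete blocks by $O_p(\alpha(b))$. The incomplete block contributes at most

$$\frac1k\Big(b^2+bE|Y_0|+\sum_{t=1}^k|Y_{\pm t}|1\{|Y_{\pm t}|>b\}\Big),$$

and the same inequality applies to the last sum.

(b) If $|X_t|^2>2b\,\mathrm{tr}\,\Omega$ for some $t\le b$, then $\mathrm{tr}(V_{0,b}-b\Omega)\ge\frac12\mathrm{tr}\,V_{0,b}$. Thus

$$\sum_{t\le b}|X_t|^21\{|X_t|^2>2b\,\mathrm{tr}\,\Omega\}\le2\sqrt m\,|V_{0,b}-b\Omega|.$$

Take expectations. □

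**LEMMA A.2.** *In the setting of Remark 2.2,*
$$\alpha(b)\le2\psi(\lfloor b^{1/2}\rfloor)+2\tau(b^{1/8})+O(b^{-1/8}).$$

PROOF. Truncate $Y_t$ at $b^{1/8}$ and condition on $\varepsilon_{t-\lfloor b^{1/2}\rfloor},\ldots,\varepsilon_t$. The $L^1$ error is at most $\psi(\lfloor b^{1/2}\rfloor)+\tau(b^{1/8})$. The new sequence is $b^{1/2}$-dependent and bounded by $b^{1/8}$, so its average over $b$ terms has variance $O(b^{-1/4})$. □

**LEMMA A.3.** *Assumptions 3.1–3.3 of* [14] *imply the hypotheses of Theorem 3.1*(b) *with $g_n=\log\log\log n$.*

PROOF. Our Assumption 3.1(i)–(iii) and the second part of Assumption 3.2 are immediate.

In [14], $P_t^*$ has $1+\iota$ moments, and the Lipschitz constant $L_t$ of $P_t(\cdot)$ on $\Theta_0$ has $\frac12+\iota$ moments. We have

$$|P_t(\lambda)-P_t|\le(2P_t^*)^{1-\gamma}L_t^\gamma|\lambda-\lambda_0|^\gamma.$$

For small $\gamma$ the coefficient is integrable, by Hölder's inequality. This gives Assumption 3.1(iv).

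The polynomial NED conditions and the moment conditions of [14] make $\psi$ and $\tau$ decay polynomially for $P_t$. By the Cauchy–Schwarz inequality, the same is true for $D_tD_t'$. Lemma A.2 then gives (R).

Finally, suppose that $a_t\ge0$ and $Ea_t=O(t^{-\gamma})$ with $0<\gamma<1$. Markov's inequality at dyadic lengths gives $\sum_Ia_t=O_p(k^{1-\gamma'})$, uniformly over segments, for every $\gamma'<\gamma$. By Assumption 3.3 of [14], this applies to $\sup_\Theta|l_t-\tilde l_t|$ and to $\sup_{\Theta_0}|P_t-\tilde P_t|$. It also applies to $|D_t-\tilde D_t|^{1+\iota}$, with $\iota<1$ and $\gamma'=1/2$. Hence

$$\sum_I|D_t-\tilde D_t|^2\le\Big(\sum_I|D_t-\tilde D_t|^{1+\iota}\Big)^{2/(1+\iota)}=O_p(k^{1/(1+\iota)}).\qquad□$$
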